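\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Schw}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lrangle}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

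\title{Generalized prehomogeneous zeta integrals\\ via infinitesimal characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Consider a real prehomogeneous vector space under a connected reductive group, whose open orbit is finitely covered by a symmetric space. W.-W.\ Li proved the convergence and meromorphic continuation of the zeta integrals that pair Schwartz functions with generalized matrix coefficients of a Casselman--Wallach representation. We give a short proof without holonomic $D$-modules. For each basic relative invariant we write down a central element of the enveloping algebra which acts as a differential operator divisible by that invariant. The continuation follows for all smooth vectors at once, with explicit Gamma factors that depend only on the infinitesimal character.
\end{abstract}

{\scriptsize
\begin{tabular}{ll}
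	\textbf{MSC (2020)} & Primary 11S90; Secondary 22E46, 11F70 \\
	\textbf{Keywords} & Zeta integrals, prehomogeneous vector spaces, Capelli identity
\end{tabular}}

\tableofcontents

\section{Introduction}
Tate's local zeta integral has two classical generalizations. Godement and Jacquet \cite{GJ72} replace the character by a matrix coefficient of $\GL(n)$, whereas Sato and Shintani \cite{SS74} replace the affine line by a prehomogeneous vector space. Integrals with both features were considered in special situations by F.\ Sato \cite{Sa94} and by Bopp--Rubenthaler \cite{BR05}. Their basic analytic properties over $\R$ were established in a uniform way by W.-W.\ Li \cite{Li18}. The purpose of this article is to reprove his theorem by elementary means.

Let a connected reductive $\R$-group $G$ act on the right of a real vector space $X$ through an algebraic representation $\rho$, with a Zariski-open orbit $X^+$.

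\begin{hypothesis}\label{hyp:overall}
	The orbit $X^+$ is \emph{essentially symmetric}: some symmetric space under $G$ is a finite equivariant covering of it.
\end{hypothesis}

This has two standard consequences; see \cite[\S 26]{Ti11} and \cite[Theorem 2.28]{Ki03}.
\begin{enumerate}[(a)]
	\item $X^+$ is affine. Hence $X \smallsetminus X^+$ is the zero locus of $f_\natural := f_1 \cdots f_r$, where the \emph{basic relative invariants} $f_i \in \R[X]$ are irreducible and pairwise non-proportional. They satisfy $f_i(xg) = \omega_i(g) f_i(x)$ for independent characters $\omega_i$ of $G$.
	\item $X^+$ is spherical: a Borel subgroup of $G_\CC$ has an open orbit in $X_\CC$.
\end{enumerate}
Put $\Lambda_A := \bigoplus_i A\omega_i$ for $A = \Z, \R, \CC$. Given $\lambda = \sum_i \lambda_i \omega_i \in \Lambda_\CC$, put $|f|^\lambda := \prod_i |f_i|^{\lambda_i}$ and $|\omega|^\lambda := \prod_i |\omega_i|^{\lambda_i}$. The coordinatewise order on $\Lambda_\R$ is written $\geq_X$.

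Let $(\pi, V_\pi)$ be an irreducible SAF (that is, Casselman--Wallach) representation of $G(\R)$. Let $\mathcal{N}_\pi$ be the space of continuous intertwining operators from $V_\pi$ to the smooth half-densities on $X^+(\R)$, and let $\Schw(X)$ be the space of Schwartz half-densities on $X(\R)$. The integrals in question are
\[ Z_\lambda(\eta, v, \xi) := \int_{X^+(\R)} \eta(v) |f|^\lambda \xi, \qquad \eta \in \mathcal{N}_\pi, \; v \in V_\pi, \; \xi \in \Schw(X). \]

\begin{theorem}\label{prop:main}
	Assume Hypothesis \ref{hyp:overall}, and let $\pi$ and $\eta$ be as above.
	\begin{enumerate}[(i)]
		\item For some $\kappa \in \Lambda_\R$ depending only on $\pi$, the integral converges absolutely when $\Re(\lambda) \geq_X \kappa$. In that range it is a holomorphic function of $\lambda$ with values in $(V_\pi \hat{\otimes} \Schw(X))^\vee$, bounded in vertical strips for each $(v, \xi)$.
		\item There are finitely many $c_{ij} \in \CC$, depending only on the infinitesimal character of $\pi$, such that
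		\[ LZ_\lambda := L(\lambda) Z_\lambda, \qquad L(\lambda) := \prod_{i=1}^r \prod_j \Gamma(\lambda_i + c_{ij})^{-1}, \]
		extends to a holomorphic map $\Lambda_\CC \to (V_\pi \hat{\otimes} \Schw(X))^\vee$.
		\item For every $\lambda \in \Lambda_\CC$, the form $LZ_\lambda(\eta, \cdot, \cdot)$ on $(\pi \otimes |\omega|^\lambda) \times \Schw(X)$ is $G(\R)$-invariant.
	\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{Li18} with a sharper part (ii). In that statement $L$ may depend on $\eta$, and the arguments of $\Gamma$ are unspecified affine functions with rational gradients. Here each Gamma factor involves a single coordinate, and the constants are given by \eqref{eqn:constants}.

The proof in \cite{Li18} takes convergence from the asymptotic estimates of Kr\"otz--Sayag--Schlichtkrull. For the continuation, it shows by Ginzburg's results that $K$-finite coefficients are holonomic, and applies the theory of $b$-functions in several variables. It then reaches all smooth vectors through the Schwartz algebra of $G(\R)$ and a principle of Gelfand--Shilov. The sequels \cite{Li23, Li20} treat more general spaces and shorten the proof of convergence, but they still obtain the continuation from holonomicity.

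None of these tools is needed below. Using only highest weights, we construct $z_i$ in the center of the enveloping algebra which acts on functions on $X$ as $f_i P_i$, for a differential operator $P_i$ with polynomial coefficients. Apply $z_i$ to the test function. By the invariance of $Z_\lambda$ it can be moved over to $v$, where it becomes a scalar. The outcome is
\[ Z_\lambda(\eta, v, f_i P_i \xi) = \prod_j (\lambda_i + c_{ij}) \cdot Z_\lambda(\eta, v, \xi). \]
Because of the factor $f_i$, the left-hand side converges one unit further to the left, and one iterates. The vector $v$ is never altered, so continuity in $(v, \xi)$ is retained at each step.

Several of the ideas have a history. Continuation by a shift identity is the method of Sato--Shintani \cite{SS74} and Bernstein \cite{Be72}. The model for $z_i$ is the Capelli identity, whose analogues on multiplicity-free spaces were studied by Howe--Umeda \cite{HU91} and Knop \cite{Kn98}. Li \cite{Li23} uses Capelli operators to prove a functional equation, once the continuation is known. Improving the convergence of an integral by applying a central element to the Schwartz function is the device of Kudla--Rallis \cite{KR94} for theta integrals. What we add is the construction of $z_i$ in Proposition \ref{prop:divisibility}, and the observation that it suffices for the continuation.

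\subsection*{Organization of this article}
In \S\ref{sec:growth} we bound the generalized matrix coefficients by standard arguments. The central elements are constructed in \S\ref{sec:central}. Part (i) of Theorem \ref{prop:main} is proved in \S\ref{sec:zeta}, and parts (ii) and (iii) in \S\ref{sec:meromorphy}.

\subsection*{Conventions}
We identify $(V_\pi \hat{\otimes} \Schw(X))^\vee$ with the space of jointly continuous bilinear forms. As in \cite{Li18}, a family of such forms is called holomorphic if its value at each $(v, \xi)$ is holomorphic.

Fix a Euclidean norm $|\cdot|$ and a Lebesgue measure $\dd x$ on $X(\R)$. Dividing by $|\dd x|^{1/2}$, we regard half-densities as functions. Thus $\Schw(X)$ becomes the usual Schwartz space, and $\eta(v)$ becomes a function $u_v$ on $X^+(\R)$. Put
\[ (R(g)\varphi)(x) := \varphi(xg), \qquad J(g) := |\det \rho(g)|^{1/2}. \]
The action of $g \in G(\R)$ on half-densities is then $J(g)R(g)$, so that
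\begin{equation}\label{eqn:u-equivariance}
	u_{\pi(g)v}(x) = J(g) u_v(xg).
\end{equation}
The representation $R$ on $\Schw(X)$ is smooth. Its derivative, also written $R$, maps the enveloping algebra $\mathcal{U}(\mathfrak{g}_\CC)$ to differential operators with polynomial coefficients. The center of $\mathcal{U}(\mathfrak{g}_\CC)$ is $\mathcal{Z}(\mathfrak{g}_\CC)$.

Fix a closed embedding $G \subset \GL(n)$, and let $\|g\| \geq 1$ be the sum of the squares of the entries of $g$ and $g^{-1}$. Fix a maximal torus and a Borel subgroup $T \subset B \subset G_\CC$. Let $W$ be the Weyl group and $\delta \in \mathfrak{t}^*$ the half-sum of the roots in $B$. Characters of $G$ are viewed, through their differentials, as $W$-fixed elements of $\mathfrak{t}^*$.

We shall use the following general facts.
\begin{description}
	\item[(F1)] \emph{SAF representations} \cite{BK14}. The Fr\'echet representation $V_\pi$ is smooth and of moderate growth: for every continuous semi-norm $p$ there are a continuous semi-norm $q$ and an integer $k$ with $p(\pi(g)v) \leq \|g\|^k q(v)$. Since $\pi$ is irreducible, $\mathcal{Z}(\mathfrak{g}_\CC)$ acts by scalars, and for any maximal compact subgroup $K$ the $K$-finite vectors form a dense irreducible $(\mathfrak{g}, K)$-module.

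	\item[(F2)] \emph{The Harish-Chandra isomorphism} \cite[\S V.5]{Kna02}. There is an isomorphism $\gamma: \mathcal{Z}(\mathfrak{g}_\CC) \to \CC[\mathfrak{t}^*]^W$ such that $z$ acts by $\gamma(z)(\mu + \delta)$ on the irreducible module of highest weight $\mu$. A module has infinitesimal character $\chi \in \mathfrak{t}^*$ if each $z$ acts by $\gamma(z)(\chi)$; twisting by a character adds its differential to $\chi$. The anti-automorphism $z \mapsto \check{z}$ extending $-\mathrm{id}_{\mathfrak{g}}$ satisfies $\gamma(\check{z})(\nu) = \gamma(z)(-\nu)$.

	\item[(F3)] \emph{Semi-algebraic sets} \cite[\S\S 2.2, 2.4, 2.6]{BCR98}. They have finitely many connected components, and any set defined from them by a first-order formula is semi-algebraic. A semi-algebraic function of one variable $t$ is $O(t^k)$ as $t \to +\infty$, for some $k$.
\end{description}

\section{Generalized matrix coefficients: growth}\label{sec:growth}
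For $x \in X^+(\R)$ the map $g \mapsto xg$ is a submersion $G(\R) \to X^+(\R)$. The $G(\R)$-orbits in $X^+(\R)$ are therefore open, and finite in number by (F3). Choose representatives $x_1, \ldots, x_m$, and put
\[ s(x) := 1 + |x| + |f_\natural(x)|^{-1}, \qquad x \in X^+(\R). \]

\begin{proposition}\label{prop:growth}
	For each $\eta \in \mathcal{N}_\pi$ there are an integer $N \geq 0$ and a continuous semi-norm $q$ on $V_\pi$ such that
	\[ |u_v(x)| \leq q(v) s(x)^N, \qquad v \in V_\pi, \; x \in X^+(\R). \]
\end{proposition}
\begin{proof}
	The open sets $U_c := \{ x_j g : 1 \leq j \leq m, \; \|g\| < c \}$ increase with $c$ and cover $X^+(\R)$, and the sets $\{s \leq t\}$ are compact. Hence
	\[ c(t) := \inf \left\{ c \geq 1 : \{s \leq t\} \subset U_c \right\}, \qquad t \geq 1, \]
	is finite and non-decreasing. By (F3) it is semi-algebraic, so $c(t) < C t^k$ for some $C$, $k$ and all $t \geq 1$. Every $x$ can thus be written as $x_j g$ with $\|g\| < C s(x)^k$. By \eqref{eqn:u-equivariance},
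	\[ |u_v(x)| \leq J(g)^{-1} p(\pi(g)v), \qquad \text{where } p(v) := \max_j |u_v(x_j)|. \]
	Apply (F1) to the continuous semi-norm $p$, and note that $J(g)^{-4}$ is a regular function on $G$, hence bounded by a multiple of a power of $\|g\|$.
\end{proof}

The next lemma has a single purpose, namely to make $\kappa$ independent of $\eta$. It is a classical result of van den Ban \cite{vdB87}. For completeness we include a proof along the usual lines.

\begin{lemma}\label{prop:finite}
	The space $\mathcal{N}_\pi$ has finite dimension. Consequently, one exponent $N$ in Proposition \ref{prop:growth} serves for all $\eta \in \mathcal{N}_\pi$.
\end{lemma}
\begin{proof}
	By \eqref{eqn:u-equivariance}, $\eta$ is determined by the continuous functionals $v \mapsto u_v(x_j)$. Fix $j$, and let $\mathfrak{h}$ be the stabilizer of $x_j$ in $\mathfrak{g}' := [\mathfrak{g}, \mathfrak{g}]$. The $j$-th functional kills $\mathfrak{h} V_\pi$. By density, it suffices to show that $\dim M/\mathfrak{h}M < \infty$, where $M$ is the module of $K$-finite vectors for a maximal compact subgroup $K$ of our choice.

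	\emph{Choice of $K$.} By Hypothesis \ref{hyp:overall}, $\mathfrak{h}_\CC$ is the fixed algebra of an involution $\sigma$ of $\mathfrak{g}'_\CC$. Its $(-1)$-eigenspace is $\mathfrak{q}_\CC$, where $\mathfrak{q} := \mathfrak{h}^\perp$ for the Killing form, so $\sigma$ preserves $\mathfrak{g}'$. Take a Cartan involution $\tau$ commuting with $\sigma$ \cite[\S VI.2]{Kna02}, with decomposition $\mathfrak{g}' = \mathfrak{k} \oplus \mathfrak{p}$. Let $\mathfrak{a}$ be maximal abelian in $\mathfrak{p} \cap \mathfrak{q}$, choose $A \in \mathfrak{a}$ with the same centralizer as $\mathfrak{a}$, and put $a := e^{\ad A}$. We claim that
	\begin{equation}\label{eqn:general-position}
		\mathfrak{q} \cap a\mathfrak{p} \subset \mathfrak{a}.
	\end{equation}
	Indeed, since $\tau a = a^{-1} \tau$, any $Y \in \mathfrak{q} \cap a\mathfrak{p}$ satisfies $\tau\sigma Y = a^{-2} Y$. The involution $\tau\sigma$ commutes with $a$, so $a^4 Y = Y$. As $\ad A$ is diagonalizable over $\R$, this forces $[A, Y] = 0$. Then $Y = a^{-1}Y$ lies in $\mathfrak{p} \cap \mathfrak{q}$ and centralizes $\mathfrak{a}$, whence $Y \in \mathfrak{a}$. We choose $K$ with Lie algebra containing $a\mathfrak{k}$.

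	\emph{Finiteness.} Let $M_0 \subset M$ be a nonzero finite-dimensional $K$-stable subspace. By (F1), the spaces $M_d := \mathcal{U}_{\leq d}(\mathfrak{g}'_\CC) M_0$ exhaust $M$. Thus $\gr M$ is finitely generated over $\mathrm{Sym}(\mathfrak{g}'_\CC)$, which we identify with $\CC[\mathfrak{g}'_\CC]$ by the Killing form. Both $a\mathfrak{k}$ and $\mathcal{Z}(\mathfrak{g}'_\CC)$ preserve every $M_d$. Therefore $\gr M$ is killed by $a\mathfrak{k}$ and by the invariant polynomials $Y \mapsto \mathrm{tr}((\ad Y)^k)$, $k \geq 1$. The support of $\gr M / \mathfrak{h} \gr M$ then consists of nilpotent elements of $(\mathfrak{q} \cap a\mathfrak{p})_\CC$, so it lies in $\{0\}$ by \eqref{eqn:general-position}. Hence this module has finite dimension. This means that $M_d \subset M_{d-1} + \mathfrak{h}M$ for large $d$, so $\dim M/\mathfrak{h}M < \infty$.

	For the last assertion, take the largest of the exponents attached to a basis of $\mathcal{N}_\pi$.
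\end{proof}

\section{Prehomogeneous vector spaces: central elements}\label{sec:central}
This section is purely algebraic and does not involve $\pi$. Let $\mathcal{H}_i$ be the set of irreducible factors of $f_i$ in $\CC[X]$, up to scalars. By (a), $f_\natural$ is square-free over $\R$, hence also over $\CC$. The connected group $G_\CC$ permutes the finite set $\mathcal{H}_i$, so it preserves the ideal $h\CC[X]$ for each $h \in \mathcal{H}_i$.

Consider the $B$-eigenfunctions $\varphi \in \CC(X)^\times$. Their weights $\mu$ form a subgroup of the character lattice of $T$. Since $B$ has an open orbit, $\mu$ determines $\varphi$ up to a scalar. For $h \in \mathcal{H}_i$, the order of vanishing $\ord_h(\varphi)$ is therefore an additive function of $\mu$, and we may choose $\ell_h \in \mathfrak{t}$ such that
\begin{equation}\label{eqn:valuation}
	\ord_h(\varphi) = \lrangle{\mu, \ell_h} \quad \text{for every $B$-eigenfunction $\varphi$ of weight $\mu$}.
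\end{equation}
This is how Luna--Vust theory attaches a vector to a divisor; cf.\ \cite{Ti11}. Taking $\varphi = f_1, \ldots, f_r$ and recalling that $\Lambda_\CC$ is fixed by $W$, we get
\begin{equation}\label{eqn:gradient}
	\lrangle{\lambda, \ell} = \lambda_i, \qquad \lambda \in \Lambda_\CC, \; h \in \mathcal{H}_i, \; \ell \in W\ell_h.
\end{equation}

Now define $z_i \in \mathcal{Z}(\mathfrak{g}_\CC)$ by the $W$-invariant polynomial
\begin{equation}\label{eqn:z}
	\gamma(z_i)(\nu) := \prod_{h \in \mathcal{H}_i} \; \prod_{\ell \in W\ell_h} \bigl( \lrangle{\delta, \ell_h} - \lrangle{\nu, \ell} \bigr), \qquad \nu \in \mathfrak{t}^*.
\end{equation}

\begin{proposition}\label{prop:divisibility}
	We have $R(z_i) = f_i P_i$ for a differential operator $P_i$ on $X$ with coefficients in $\CC[X]$.
\end{proposition}
\begin{proof}
	The module $\CC[X]$ is a sum of finite-dimensional irreducible $G_\CC$-modules. Let $E$ be one of them, with highest weight vector $\varphi$ of weight $\mu$, and let $h \in \mathcal{H}_i$. Then $z_i$ acts on $E$ by the scalar $\gamma(z_i)(\mu + \delta)$, in which the factor indexed by $(h, \ell_h)$ equals $-\lrangle{\mu, \ell_h} = -\ord_h(\varphi)$. There are two cases.
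	\begin{compactitem}
		\item If $h$ does not divide $\varphi$, this factor vanishes and $R(z_i)E = 0$.
		\item If $h$ divides $\varphi$, then $R(z_i) E \subset E \subset h\CC[X]$, because $\varphi$ generates $E$ and the ideal is $G_\CC$-stable.
	\end{compactitem}
	It follows that $R(z_i)$ maps $\CC[X]$ into $\bigcap_{h \in \mathcal{H}_i} h\CC[X] = f_i \CC[X]$.

	Write $R(z_i) = \sum_\alpha a_\alpha \partial^\alpha$ in linear coordinates. Then $R(z_i) x^\alpha$ is $\alpha!\, a_\alpha$ plus a $\CC[X]$-linear combination of the $a_{\alpha'}$ with $|\alpha'| < |\alpha|$. By induction on $|\alpha|$, every $a_\alpha$ is divisible by $f_i$.
\end{proof}

\section{Zeta integral: convergence and invariance}\label{sec:zeta}
Let $N$ be as in Lemma \ref{prop:finite} and put $\Omega := \{ \lambda \in \Lambda_\CC : \Re(\lambda_i) > N \text{ for all } i \}$. From now on $\eta$ is fixed and omitted from the notation. To keep track of the signs of the $f_i$, we set, for $\epsilon \in \{\pm 1\}^r$,
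\[ X_\epsilon := \{ x \in X(\R) : \epsilon_i f_i(x) > 0 \text{ for all } i \}, \qquad Z^\epsilon_\lambda(v, \xi) := \int_{X_\epsilon} u_v |f|^\lambda \xi \, \dd x. \]
Thus $Z_\lambda = \sum_\epsilon Z^\epsilon_\lambda$.

\begin{proposition}\label{prop:convergence}
	For $\lambda \in \Omega$ the integral $Z^\epsilon_\lambda(v, \xi)$ converges absolutely. It is jointly continuous in $(v, \xi)$, holomorphic in $\lambda$, and bounded in vertical strips. In particular, Theorem \ref{prop:main} (i) holds with $\kappa_1 = \cdots = \kappa_r = N + 1$.
\end{proposition}
\begin{proof}
	Let $\Re(\lambda)$ vary in a compact subset of $\Re(\Omega)$. The function $|f_\natural| s = (1 + |x|)|f_\natural| + 1$ has polynomial growth. Proposition \ref{prop:growth} therefore gives
	\[ |u_v| \, |f|^{\Re(\lambda)} \leq q(v) \, (|f_\natural| s)^N \prod_{i=1}^r |f_i|^{\Re(\lambda_i) - N} \leq C q(v) (1 + |x|)^k \]
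	with $C$ and $k$ independent of $\lambda$. Since $\xi \mapsto \int (1 + |x|)^k |\xi| \, \dd x$ is a continuous semi-norm on $\Schw(X)$, we obtain convergence, continuity and boundedness. Holomorphy follows by dominated convergence.
\end{proof}

Put $\pi_\lambda := \pi \otimes |\omega|^\lambda J$. By \eqref{eqn:u-equivariance} and the substitution $x \mapsto xg$, whose Jacobian is $J(g)^2$,
\begin{equation}\label{eqn:invariance}
	Z_\lambda\left( \pi_\lambda(g) v, R(g) \xi \right) = Z_\lambda(v, \xi), \qquad g \in G(\R), \; \lambda \in \Omega.
\end{equation}
After moving the scalar $J(g)$ to the second argument, this is the invariance stated in Theorem \ref{prop:main} (iii), for $\lambda \in \Omega$. The same identity holds for each $Z^\epsilon_\lambda$ when $g$ lies in the identity component of $G(\R)$, since such $g$ preserve $X_\epsilon$.

Let $\chi \in \mathfrak{t}^*$ represent the infinitesimal character of $\pi$, and let $\beta \in \mathfrak{t}^*$ be half the differential of $\det\rho$. Then $\pi_\lambda$ has infinitesimal character $\chi + \lambda + \beta$.

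\begin{lemma}\label{prop:eigen}
	For $z \in \mathcal{Z}(\mathfrak{g}_\CC)$ and $\lambda \in \Omega$ we have
	\[ Z^\epsilon_\lambda(v, R(z)\xi) = \gamma(z)(-\chi - \lambda - \beta) \, Z^\epsilon_\lambda(v, \xi). \]
\end{lemma}
\begin{proof}
	Both representations are smooth and $Z^\epsilon_\lambda$ is continuous, so its invariance can be differentiated at $g = 1$. This gives $Z^\epsilon_\lambda(v, R(Y)\xi) = Z^\epsilon_\lambda(-\pi_\lambda(Y)v, \xi)$ for $Y \in \mathfrak{g}$. By iteration, $Z^\epsilon_\lambda(v, R(z)\xi) = Z^\epsilon_\lambda(\pi_\lambda(\check{z})v, \xi)$. Now use (F2).
\end{proof}

\section{Proof of the continuation}\label{sec:meromorphy}
For each $i$, let $j$ run over the pairs $(h, \ell)$ with $h \in \mathcal{H}_i$ and $\ell \in W\ell_h$, and set
\begin{equation}\label{eqn:constants}
	c_{ij} := \lrangle{\chi + \beta, \ell} + \lrangle{\delta, \ell_h}, \qquad b_i(\lambda) := \prod_j (\lambda_i + c_{ij}).
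\end{equation}
These are the constants that define $L(\lambda)$.

\begin{proof}[Proof of Theorem \ref{prop:main} (ii) and (iii)]
	By \eqref{eqn:gradient} and \eqref{eqn:z}, we have $\gamma(z_i)(-\chi - \lambda - \beta) = b_i(\lambda)$. On $X_\epsilon$ we have $f_i = \epsilon_i |f_i|$. Hence Lemma \ref{prop:eigen} and Proposition \ref{prop:divisibility} yield
	\[ b_i(\lambda) Z^\epsilon_\lambda(v, \xi) = Z^\epsilon_\lambda(v, f_i P_i \xi) = Z^\epsilon_{\lambda + \omega_i}(v, \epsilon_i P_i \xi), \qquad \lambda \in \Omega. \]
	The identity $\Gamma(t+1) = t\Gamma(t)$ shows that $L(\lambda) = b_i(\lambda) L(\lambda + \omega_i)$. Put $F^\epsilon_\lambda := L(\lambda) Z^\epsilon_\lambda$. Multiplying the last display by $L(\lambda + \omega_i)$, we find $F^\epsilon_\lambda(v, \xi) = F^\epsilon_{\lambda + \omega_i}(v, \epsilon_i P_i \xi)$. Apply this for $i = 1, \ldots, r$ in turn. With $\omega_\natural := \omega_1 + \cdots + \omega_r$ and $Q_\epsilon := (\epsilon_r P_r) \cdots (\epsilon_1 P_1)$, the result is
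	\begin{equation}\label{eqn:shift}
		F^\epsilon_\lambda(v, \xi) = F^\epsilon_{\lambda + \omega_\natural}(v, Q_\epsilon \xi), \qquad \lambda \in \Omega.
	\end{equation}

	The open sets $\Omega - k\omega_\natural$, $k \in \Z_{\geq 0}$, increase and exhaust $\Lambda_\CC$. On the $k$-th one define
	\[ LZ_\lambda(v, \xi) := \sum_\epsilon F^\epsilon_{\lambda + k\omega_\natural}\left( v, Q_\epsilon^k \xi \right). \]
	These definitions are compatible by \eqref{eqn:shift}, and for $k = 0$ we recover $L(\lambda) Z_\lambda$. The function $L$ is entire, and $Q_\epsilon$ is continuous on $\Schw(X)$ because its coefficients are polynomials. By Proposition \ref{prop:convergence}, the right-hand side is holomorphic in $\lambda$ and jointly continuous in $(v, \xi)$. This proves (ii).

	For fixed $g$, $v$ and $\xi$, the function
	\[ \lambda \longmapsto |\omega(g)|^\lambda \, LZ_\lambda\left( \pi(g)v, J(g)R(g)\xi \right) - LZ_\lambda(v, \xi) \]
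	is entire, and it vanishes on $\Omega$ by \eqref{eqn:invariance}. It is thus zero, which proves (iii).
\end{proof}

\begin{remark}
	The description of the poles in \cite[\S 8]{Li18} follows as well. Let $a \in \Lambda_\Z$ have all $a_i > 0$. The zero set of $L$ is the union of the translates $H - ma$, $m \geq 1$, of the finitely many hyperplanes $H = \{ \lambda_i + c_{ij} = k \}$ with $k \in \{1, \ldots, a_i\}$. The polar set of $Z_\lambda(v, \xi)$ is a hypersurface inside this locally finite union, hence a union of some of these translates.
\end{remark}

\begin{example}
	In the Godement--Jacquet case, $\GL(n) \times \GL(n)$ acts on $n \times n$ matrices by $x \mapsto g_2^{-1} x g_1$, and $f_1 = \det$. Take $B$ upper triangular in the first factor and lower triangular in the second. The $B$-eigenfunctions are monomials in the leading principal minors, and the one of weight $(\mu, -\mu)$ vanishes to order $\mu_n$ along $\det = 0$. So we may take for $\ell_{\det}$ the last coordinate of the first factor. Then $z_1$ acts in highest weight $(\mu, -\mu)$ by $(-1)^n \prod_j (\mu_j + n - j)$, and the classical Capelli identity says that $P_1 = (-1)^n \det(\partial)$. Since $\lrangle{\beta, \ell_{\det}} = \frac{n}{2}$ and $\lrangle{\delta, \ell_{\det}} = \frac{1-n}{2}$, we obtain
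	\[ L(\lambda) = \prod_{j=1}^n \Gamma\left( \lambda + \tfrac{1}{2} + \chi_j \right)^{-1}, \]
	where $(\chi_1, \ldots, \chi_n)$ is the infinitesimal character of $\pi$ on the first factor.
\end{example}

\begin{remark}
	Outside Lemma \ref{prop:finite}, Hypothesis \ref{hyp:overall} was used only through (a) and (b). The argument therefore proves Theorem \ref{prop:main} whenever $X^+$ is affine and spherical, which is the setting of \cite{Li23}, provided that $\kappa$ is allowed to depend on $\eta$. That dependence is removed by the theorem of Kobayashi--Oshima \cite[Theorem A]{KO13}, which gives $\dim \mathcal{N}_\pi < \infty$ for spherical $X^+$.
\end{remark}

\end{document}
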